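\documentclass[twoside]{article}\textheight 9in\textwidth 6.5in
\usepackage{amsmath,amssymb,amsthm}\usepackage[linktocpage]{hyperref}
\newtheorem{thr}{Theorem}\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\lo}{\underline{\kappa}}\newcommand{\up}{\overline{\kappa}}
\begin{document}

\title{Complexity and Entropy of Stationary Processes\\ without Ergodic Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle\tableofcontents\vspace{1pc}

This note gives a short proof of Theorem 17 of {\sc L.\,A.\,Levin}'s dissertation \cite{L}, which equates the complexity per step of an ergodic process with its entropy. The notation follows \cite{L} where possible. None of its results is used.

\subsection*{Some definitions and notation}
\addcontentsline{toc}{subsection}{Some definitions and notation}

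Let $A$ be a finite alphabet of $d(A)$ letters. We write $s$ for a letter, $x$ for a word, $l(x)$ for its length, and $\omega=\omega_1\omega_2\ldots$ for an infinite sequence. The $n$-prefix of $\omega$ is $(\omega)_n$, and the shift $T$ deletes $\omega_1$. For a binary word $x$, the self-delimiting code $\overline x$ repeats each digit twice and ends with $01$. Logarithms are binary.

For a probability measure $P$ on sequences, $P(x)$ is the probability of the prefix $x$ and $\E$ is the expectation. The measure is \emph{stationary} if $T$ preserves it; then $\sum_sP(sx)=P(x)$. It is \emph{ergodic} if, in addition, every $T$-invariant set has measure $0$ or $1$. The \emph{entropy} of a stationary $P$ is
\[H=\lim_{n\to\infty}H_n/n,\qquad H_n=-\E\log P((\omega)_n).\]

The \emph{complexity} $K(x)$ is the length of a shortest binary program for $x$ under a fixed optimal algorithm. A computable map raises $K$ by at most a constant, and fewer than $2^{t+1}$ words have $K(x)\le t$. If $Q$ is a computable function with positive rational values, and its sum over the words of each length is at most $1$, then
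\begin{equation}\label{code}
K(x)\le-\log Q(x)+O(\log l(x)).
\end{equation}
Indeed, list the words of length $l(x)$ by decreasing $Q$, breaking ties alphabetically. The position of $x$ is at most $1/Q(x)$, and this position together with $l(x)$ determines $x$.

The \emph{lower} and \emph{upper complexity rates} of $\omega$ are
\[\lo(\omega)=\liminf_{n\to\infty}\frac{K((\omega)_n)}n,\qquad
\up(\omega)=\limsup_{n\to\infty}\frac{K((\omega)_n)}n.\]
They lie in $[0,\log d(A)]$. Both are $T$-invariant, since $K(sx)=K(x)+O(1)$.

\section{Introduction}

\subsection{The theorem and its known proofs}

{\sc J.\,T.\,Schwartz} asked whether the agreement between complexity and entropy, found by {\sc A.\,N.\,Kolmogorov} for independent trials, extends to all ergodic processes. {\sc Levin} showed that it does \cite{L,ZL}. For a finite alphabet this says that $\lo=\up=H$ almost surely.\footnote{The result is also known as the theorem of {\sc Brudno} \cite{B}; see also {\sc White} \cite{W}.}

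The dissertation has several principal results. We take this one, with which it concludes, as its main theorem, since it is where the earlier theory is brought to bear. Its lower bound rests on the universal measure and its relation to complexity (Theorems 10 and 11, the core of Chapter 2), together with the Shannon--McMillan--Breiman theorem. Its upper bound uses Birkhoff's ergodic theorem and a frequency estimate of {\sc Kolmogorov}. Theorems 10, 11 and 16 already have short proofs, and we claim no improvement of those.

The simplest proofs of Theorem 17 known to us follow one of three routes.
\begin{itemize}
\item[a)] Counting arguments reduce it to the Shannon--McMillan--Breiman theorem. The sandwich proof of the latter, by {\sc Algoet} and {\sc Cover} \cite{AC}, uses the ergodic theorem and martingale convergence.
\item[b)] Prefix complexity is subadditive up to a constant, so Kingman's theorem gives the limit, which is then identified by taking expectations. The short proof of Kingman's theorem by {\sc Avila} and {\sc Bochi} \cite{AB} truncates a stopping time and cuts the orbit into good and bad intervals.
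\item[c)] One covers long words by shorter ones and estimates the number of possible coverings, as {\sc Ornstein} and {\sc Weiss} \cite{OW} do for entropy. See {\sc Hochman} \cite{H} for complexity, and {\sc Tal} \cite{T} for a recent treatment by parsings.
\end{itemize}

\subsection{The method}

We use no ergodic or martingale theorem, no maximal inequality, and no covering. Both bounds come from one three-line estimate for divergent series, Theorem~\ref{series}. Its only tool is dominated convergence. The other ingredients are the Borel--Cantelli lemma and the inequality $\ln t\le t-1$.

The estimate is modelled on {\sc Garsia}'s proof of the maximal ergodic theorem \cite{G} and on its adaptation to Birkhoff's theorem in \cite[Theorem 4.1.2]{KH}. There one integrates a recurrence for the maximum of partial sums. We replace the maximum by a sum of exponentials.\footnote{The resulting recurrence $Z=r\cdot(1+Z\circ T)$ is familiar from the theory of perpetuities \cite{V} and from the Shiryaev--Roberts statistic.} The gain is that a sum, unlike a maximum, respects the identity $\sum_sP(sx)=P(x)$. As a result, the series $\sum_n2^{an}P((\omega)_n)$ itself supplies a rule for guessing a letter from those that follow it. If the series diverges, these rules asymptotically pay at most $a$ bits per letter, so $H\le a$.

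We have not found this argument in the literature. The counting step that precedes it is standard, as is the use of Markov approximations for the upper bound (cf.\ \cite{AC}).

\section{Predictors and Series}

Here $P$ is any stationary measure on sequences over $A$. We recall a classical description of $H$ and then prove the estimate for series. Complexity plays no part in this section.

\subsection{Entropy as the least loss}

\begin{dfn}
A \emph{predictor} of order $m$ is a function $q(\omega)\ge0$, depending only on $(\omega)_{m+1}$, such that $\sum_sq(s\omega)=1$ for all $\omega$. Its \emph{loss} is $-\E\log q$.
\end{dfn}

\begin{rem}\label{loss}
The entropy $H$ is the infimum of the losses of all predictors. The infimum is the same over predictors with positive rational values.
\end{rem}

\begin{proof}
For $q$ of order $m$, the numbers $q(sx)P(x)$ with $l(x)=m$ form a probability distribution on the words $sx$. Comparing it with $P(sx)$ by means of $\ln t\le t-1$ shows that the loss is at least $H_{m+1}-H_m$. Equality holds for $q(sx)=P(sx)/P(x)$ (chosen arbitrarily when $P(x)=0$). This $q$ can be approximated by positive rational predictors, and their losses tend to its loss.

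A predictor of order $m$ also has order $m+1$, so the minimal losses $H_{m+1}-H_m$ do not increase. Their infimum is therefore the limit of their averages $H_n/n$.
\end{proof}

\subsection{Divergent series}

\begin{thr}\label{series}
Let $0\le Z_1\le Z_2\le\ldots$ be functions of $\omega$, each depending on finitely many letters. Suppose that almost surely $Z_1>0$ and $Z_N\to\infty$. Put
\[r_N(\omega)=\frac{Z_{N+1}(\omega)}{1+Z_N(T\omega)}.\]
Then $\liminf_N\E\log r_N\ge0$.
\end{thr}

\begin{proof}
Each $Z_N$ takes finitely many values and is almost surely positive, so all logarithms below are integrable. By stationarity and monotonicity,
\[\E\log r_N=\E\log Z_{N+1}-\E\log(1+Z_N)\ge-\E\log(1+1/Z_N).\]
The last integrand tends to $0$ almost surely and is dominated by $\log(1+1/Z_1)$.
\end{proof}

\section{Complexity and Entropy}

\subsection{Finite alphabets}

\begin{thr}\label{bounds}
Let $P$ be stationary and let $c$ be a real number.
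\begin{itemize}
\item[(a)] If $\lo<c$ almost surely, then $H\le c$.
\item[(b)] If $\up>c$ almost surely, then $H\ge c$.
\end{itemize}
In particular, if $P$ is ergodic, then $\lo=\up=H$ almost surely.
\end{thr}

\begin{proof}
(a) Fix $a>c$. The words $x$ of length $n$ with both $K(x)\le cn$ and $P(x)\le2^{-an}$ have total probability less than $2^{1-(a-c)n}$. By the Borel--Cantelli lemma, almost every $\omega$ has only finitely many such prefixes. But it has infinitely many prefixes with $K((\omega)_n)\le cn$. Hence, almost surely, infinitely many terms of the series with partial sums
\begin{equation}\label{Z}
Z_N(\omega)=\sum_{n=1}^N2^{an}P((\omega)_n)
\end{equation}
exceed $1$, and Theorem~\ref{series} applies. From $\sum_sP(sx)=P(x)$ we get
\[\sum_sZ_{N+1}(s\omega)=\sum_{n=0}^N2^{a(n+1)}P((\omega)_n)=2^a\,(1+Z_N(\omega)).\]
This says that $2^{-a}r_N$ is a predictor. By Remark~\ref{loss}, $H\le a-\E\log r_N$ for every $N$. Theorem~\ref{series} gives $H\le a$, and $a>c$ was arbitrary.

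(b) Fix a positive rational predictor $q$ of order $m$, and put
\[W_n(\omega)=q(\omega)\,q(T\omega)\cdots q(T^{n-1}\omega).\]
This is a computable function of the word $(\omega)_{n+m}$. Summing it over the first $n$ letters, from left to right, gives $1$. So (\ref{code}) applies to $W_n/d(A)^m$ and yields $K((\omega)_{n+m})\le-\log W_n(\omega)+O(\log n)$. Since $\up>c$, almost surely infinitely many terms of the series with partial sums
\[Z_N(\omega)=\sum_{n=1}^N\frac{2^{-cn}}{W_n(\omega)}\]
exceed $1$, and Theorem~\ref{series} applies again. From $W_1=q$ and $W_{n+1}(\omega)=q(\omega)W_n(T\omega)$ we get $r_N=2^{-c}/q$ for every $N$. Thus $-\E\log q\ge c$, and Remark~\ref{loss} gives $H\ge c$.

If $P$ is ergodic, the invariant functions $\lo,\up$ are almost surely constant. Then (a) gives $H\le\lo$, and (b) gives $\up\le H$.
\end{proof}

\subsection{Arbitrary ergodic processes}

Let $\Omega$ be the space of infinite binary sequences, and let $\xi_1,\xi_2,\ldots$ be a stationary process with values in $\Omega$. Keeping the first $k$ digits of every value gives a stationary process over the alphabet $\{0,1\}^k$. Denote its entropy by $H^{(k)}$. The \emph{entropy} of the whole process is the increasing, possibly infinite, limit $H=\lim_kH^{(k)}$.\footnote{This agrees with the Kolmogorov--Sinai entropy of the shift. If finite partitions refine one another and together generate the $\sigma$-algebra, the entropies of a measure-preserving map relative to them tend to its entropy \cite[Theorem 4.22]{Wa}. Take the partitions by the first $k$ digits of $\xi_1,\ldots,\xi_k$.} Put
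\[\alpha^n_k=\overline{(\xi_1)_k}\;\overline{(\xi_2)_k}\cdots\overline{(\xi_n)_k}.\]

\begin{thr}[{\sc Levin} {\cite[Theorem 17]{L}}]\label{main}
For every stationary ergodic process with values in $\Omega$, almost surely
\[\lim_{k\to\infty}\lim_{n\to\infty}\frac{K(\alpha^n_k)}n=H.\]
\end{thr}

\begin{proof}
For fixed $k$, the process $(\xi_1)_k,(\xi_2)_k,\ldots$ is ergodic. Its $n$-prefix and the word $\alpha_k^n$ can be computed from each other. By Theorem~\ref{bounds} the inner limit is almost surely $H^{(k)}$. Discard the countably many exceptional null sets and let $k\to\infty$.
\end{proof}

This completes the proof of the main theorem. The entropy theorem on which the original proof relied now comes out as a by-product.

\begin{cor}[{\sc Shannon, McMillan, Breiman}]
For an ergodic $P$ over a finite alphabet, $-\frac1n\log P((\omega)_n)\to H$ almost surely.
\end{cor}

\begin{proof}
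Let $a>c>H$. Almost surely $K((\omega)_n)\le cn$ for all large $n$, so the Borel--Cantelli step above gives $P((\omega)_n)>2^{-an}$ for all large $n$. Hence the upper limit is at most $H$.

The lower limit $\lambda$ satisfies $\lambda(T\omega)\le\lambda(\omega)$, because $P(sx)\le P(x)$. The two sides have the same distribution, so they are almost surely equal, and $\lambda$ is almost surely constant. For $a>\lambda$ the sums (\ref{Z}) tend to infinity almost surely, which was shown to imply $H\le a$.
\end{proof}

\subsection{Processes that are not ergodic}

A remark in \cite{L} extends the theorem to all stationary processes by decomposing them into ergodic ones. Theorem~\ref{bounds} makes the decomposition unnecessary.

\begin{thr}
For every stationary process with values in $\Omega$, the double limit in Theorem~\ref{main} exists almost surely and is shift-invariant. Its average over any invariant set $I$ of positive measure is the entropy of the process conditioned on $I$.
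\end{thr}

\begin{proof}
Conditioning on an invariant set preserves stationarity. Fix $k$, and let $\lo,\up$ refer to the process of $k$-prefixes. For rational $c<c'$, the invariant set $\{\lo<c,\ \up>c'\}$ is null: otherwise, by Theorem~\ref{bounds}, the entropy conditioned on it would be both $\le c$ and $\ge c'$. So the inner limit exists almost surely and equals $\lo$.

Cut $I$ into the finitely many invariant pieces $I_j=I\cap\{j\varepsilon\le\lo<(j+1)\varepsilon\}$, omitting null ones. By Theorem~\ref{bounds}, the entropy conditioned on $I_j$ lies in $[j\varepsilon,(j+1)\varepsilon]$. The block entropy $H_n$ conditioned on $I$ differs from the weighted average of those conditioned on the $I_j$ by the mutual information between the block and $j$. This is at most the logarithm of the number of pieces. Dividing by $n$ and letting $n\to\infty$, we find that $H^{(k)}$ conditioned on $I$ is within $\varepsilon$ of $\E(\lo\mid I)$. Since $\varepsilon$ is arbitrary, the two are equal.

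Finally, the inner limits do not decrease with $k$, because $\alpha^n_k$ is computable from $\alpha^n_{k+1}$. The monotone convergence theorem finishes the proof.
\end{proof}

\end{document}
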